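\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{A Short Proof of Optimal Rounding for\\ Two-Stage Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pollner, Saberi, and Wikum showed that the best online policy for two-stage stochastic bipartite matching can be approximated in polynomial time within $7/8$ under vertex weights and within $2\sqrt2-2$ under edge weights. Both ratios equal the integrality gap of the natural linear program. We give short proofs of both theorems, for the same algorithm and in the same generality.

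The value of the second stage is a submodular function of the available nodes, even under edge weights, so a standard convexity argument lets us treat availabilities as independent. The ratio $7/8$ then follows by adding two instances of diminishing returns, and the ratio $2\sqrt2-2$ by one pass down a forest. Neither negative association nor monotone contention resolution is needed.
\end{abstract}

\section{Introduction}

Two-stage bipartite matching asks us to divide a set $I$ of offline nodes between two batches of online nodes. The first batch $B_1$ must be matched immediately, when only a distribution $\mathcal D$ over the edges of the second batch $B_2$ is known. Those edges are then drawn, and $B_2$ is matched to what is left of $I$. We earn the total weight of the edges used.

Feng, Niazadeh, and Saberi \cite{FNS} introduced the model. For unweighted graphs with independent second-stage arrivals, they obtained a $0.767$-approximation to the best online policy. Pollner, Saberi, and Wikum \cite{PSW} allowed weights and arbitrary distributions, and determined exactly what rounding the natural relaxation can achieve. Theirs is the only earlier proof of these results that we know of, and our purpose is to simplify it.

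\subsection{Our Results}

We reprove the two main theorems of \cite{PSW}. Here $n$ is the number of nodes and $|\mathcal D|$ is the size of the support of $\mathcal D$.

\begin{theorem}[\cite{PSW}]\label{thm:vertex}
With vertex weights, the optimum online policy can be approximated within a factor $7/8$ in time $\mathrm{poly}(n,|\mathcal D|)$.
\end{theorem}

\begin{theorem}[\cite{PSW}]\label{thm:edge}
With edge weights, the optimum online policy can be approximated within a factor $2\sqrt2-2$ in time $\mathrm{poly}(n,|\mathcal D|)$.
\end{theorem}

As in the original, the guarantees hold against the linear program in every scenario. We therefore also recover the optimal rounding factors, which are defined in Section~\ref{sec:prelim}.

\begin{corollary}[\cite{PSW}]\label{cor:round}
For fractional matchings revealed in two stages, the best vertex-uniform rounding factor is $7/8$ and the best edge-uniform factor is $2\sqrt2-2$.
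\end{corollary}

\subsection{Our Techniques}

The algorithm of \cite{PSW} rounds the first stage by dependent rounding and solves the second stage optimally. We change each of the three parts of its analysis.

\paragraph{Independence.} The original proof establishes that the availabilities of offline nodes are negatively associated. It deduces that they may be taken independent under vertex weights, but works with the dependent variables under edge weights. By a theorem of Shapley \cite{Sha}, however, the second-stage value is submodular in both settings. The convexity argument behind pipage rounding \cite{AS,CCPV,CVZ10} then gives the reduction to independence directly, for both at once.

\paragraph{Vertex weights.} The original proof reduces to trees, shifts fractional mass along odd and even paths, and removes leaves by an induction in which both sides of the graph are random. A second induction adds the weights. We replace all of this by one inequality for monotone submodular functions (Lemma~\ref{lem:key}):
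\[
2\,\E f(R)\ \ge\ \E f(R\cup S)+\E f(R\cap S).
\]
Here $R$ is sampled element by element, and $S$ is any random set independent of $R$ whose marginals are no larger. This is the main new step.

\paragraph{Edge weights.} We keep two ideas of \cite{PSW}: the reduction to forests and a selection rule for stars. They remove stars from the leaves upward, which requires constructing a \emph{monotone} rule and showing that negative association survives each removal. We start from independent availabilities and work from the root downward. Each star then has at most one node that earlier decisions could have affected, so its availabilities are still independent. Any rule supplied by Hall's condition will do.

\subsection{Further Related Work}

The two estimates added in Lemma~\ref{lem:key} go back to Nemhauser, Wolsey, and Fisher \cite{NWF}. The first of them underlies the usual $1-1/e$ bound on the correlation gap; see \cite{CVZ14}, and \cite{HKLV} for refinements for matroids. Qiu and Singla \cite{QS} study which negatively dependent distributions do as well as independent sampling on submodular functions. Passing from weighted bounds to per-element guarantees by duality is an idea of Chekuri, Vondr\'ak, and Zenklusen \cite{CVZ14}, also used in \cite{PSW}. The upper bounds in Corollary~\ref{cor:round} come from \cite{DJK,NSW}. For rounding over more than two stages, see \cite{NSW,He}.

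\section{Model and Preliminaries}\label{sec:prelim}

The first-stage edges $E$ join $I$ to $B_1$. A scenario $\theta\sim\mathcal D$ determines the edges $E^\theta$ joining $I$ to $B_2$. Each edge $e$ has a weight $w_e\ge0$. In the \emph{vertex-weighted} case, all edges at $i\in I$ have the same weight $w_i$. An online policy chooses a matching in $E$, learns $\theta$, and extends its matching using $E^\theta$. Its value is the expected weight of the result.

\paragraph{Fractional matchings and rounding factors.} For a vector $z$ indexed by edges, write $z_v=\sum_{e\ni v}z_e$ for the degree of node $v$. We call $z\ge0$ a \emph{fractional matching} if all degrees are at most $1$. In two-stage rounding, a fractional matching $x+y$ is fixed in advance, with $x$ on the first-stage edges and $y$ on the second-stage edges. The first-stage matching must be chosen from $x$ alone. A scheme has \emph{vertex-uniform} factor $\gamma$ if it matches each $i\in I$ with probability at least $\gamma(x_i+y_i)$. It has \emph{edge-uniform} factor $\gamma$ if it uses each edge $e$ with probability at least $\gamma(x+y)_e$.

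\paragraph{Dependent rounding.} The procedure of Gandhi et al.\ \cite{GKPS} rounds a bipartite fractional matching $z$ by repeating the following step while some edge is fractional, meaning $0<z_e<1$.
\begin{enumerate}
\item Pick a cycle of fractional edges or, if there is none, a maximal path of them. Let the vector $d$ alternate between $+1$ and $-1$ along it and vanish elsewhere.
\item Take the largest $\alpha,\beta>0$ for which $z+\alpha d$ and $z-\beta d$ have entries in $[0,1]$. Move to the former with probability $\beta/(\alpha+\beta)$, and to the latter otherwise.
\end{enumerate}
Degrees change only at the ends of a path. Such an end meets exactly one fractional edge, and hence no edge of value $1$, so its degree stays at most $1$. Each step has mean zero and makes another edge integral. After at most one step per edge we thus obtain a random matching whose edge marginals are the initial $z$.

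\paragraph{Submodular functions.} A function $f:2^I\to\mathbb R$ is \emph{submodular} if $f(S\cup T)+f(S\cap T)\le f(S)+f(T)$ for all $S,T$. Equivalently, each marginal value
\[
\Delta_i(S):=f(S\cup\{i\})-f(S\setminus\{i\})
\]
is non-increasing in $S$. The function is \emph{monotone} if all marginal values are non-negative.

For $p\in[0,1]^I$, write $R\sim p$ if $R$ contains each $i$ independently with probability $p_i$. The \emph{multilinear extension} $F(p):=\E_{R\sim p}f(R)$ is affine along each unit vector $\mathbf e_i$. For submodular $f$ it is convex along $\mathbf e_i-\mathbf e_j$, because its second derivative in that direction is
\[
-2\,\partial_i\partial_jF(p)=2\,\E\bigl[\Delta_i(R\setminus\{j\})-\Delta_i(R\cup\{j\})\bigr]\ge0 .
\]

\section{LP Relaxation and Two-Stage Matching Algorithm}\label{sec:alg}

\paragraph{LP relaxation.} We use the linear program of \cite{PSW}, with variables $x$ on $E$ and $y^\theta$ on $E^\theta$:
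\begin{equation}\label{lp}\tag{LP}
\max\ \ w\cdot x+\E_\theta[w\cdot y^\theta]\qquad\text{s.t.}\quad x+y^\theta\text{ is a fractional matching for every }\theta .
\end{equation}
Given an online policy, take its edge marginals conditional on $\theta$. The first-stage marginals do not depend on $\theta$, so this is a feasible solution with the same value. Hence \eqref{lp} bounds the value of every policy.

\paragraph{The algorithm.} \textsf{Round-Augment} \cite{PSW} has a parameter $c\in[0,1]$.
\begin{enumerate}
\item Solve \eqref{lp} and match $B_1$ by dependent rounding of $cx$. Let $A\subseteq I$ be the set of offline nodes left unmatched.
\item On learning $\theta$, add a maximum-weight matching between $A$ and $B_2$ in $E^\theta$.
\end{enumerate}
This takes time $\mathrm{poly}(n,|\mathcal D|)$.\footnote{As usual, we allow coins of any computed bias. For $c=2\sqrt2-2$, the arithmetic is carried out in $\mathbb Q(\sqrt2)$.} Everything constructed below serves only the analysis and need not be efficient.

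\paragraph{Second-stage structure.} From now on fix a scenario $\theta$ and write $y=y^\theta$. We use only that $x+y$ is a fractional matching. For $S\subseteq I$, let $f(S)$ be the maximum weight of a matching between $S$ and $B_2$ in $E^\theta$, and let $F$ be the multilinear extension of $f$. The next two lemmas are standard, and we include their proofs.

\begin{lemma}[Shapley \cite{Sha}]\label{lem:sub}
For any non-negative edge weights, $f$ is monotone and submodular.
\end{lemma}

\begin{proof}
Monotonicity is clear. By duality for bipartite matching, $f(S)$ is the least total of non-negative prices $(u_i)_{i\in S}$, $(v_b)_{b\in B_2}$ such that $u_i+v_b\ge w_{ib}$ on every edge $ib$ with $i\in S$. Take optimal prices $(u,v)$ for $S$ and $(u',v')$ for $T$. For $S\cap T$, use $\max(u_i,u_i')$ and $\min(v_b,v_b')$. For $S\cup T$, use $\max(v_b,v_b')$, together with $\min(u_i,u_i')$ on $S\cap T$, $u_i$ on $S\setminus T$, and $u_i'$ on $T\setminus S$. Both new price systems are feasible, and their totals sum to $f(S)+f(T)$.
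\end{proof}

\begin{lemma}\label{lem:ind}
Let $p_i=1-cx_i$ for $i\in I$. Then $\E f(A)\ge F(p)$.
\end{lemma}

\begin{proof}
As dependent rounding moves $z$, follow the vector $q=(1-z_i)_{i\in I}$. It starts at $p$ and ends at the indicator vector of $A$, where $F(q)=f(A)$. A step changes $q$ only at the offline ends of a path. If both ends are offline, the path has even length, so the two changes are opposite. Given the past, $q$ therefore stays put or moves by a mean-zero multiple of a fixed vector $\mathbf e_i$ or $\mathbf e_i-\mathbf e_j$. Since $F$ is convex in these directions, Jensen's inequality shows that $\E F(q)$ never decreases.
\end{proof}

The expected weight that the algorithm collects in scenario $\theta$ thus satisfies
\begin{equation}\label{eq:alg}
\ALG(\theta)\ \ge\ c\,(w\cdot x)+F(p),\qquad\text{where } p_i=1-cx_i .
\end{equation}
It remains to bound $F(p)$ from below.

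\section{Vertex-weighted}\label{sec:vertex}

The $8$-cycle example of \cite{DJK,PSW} shows that $7/8$ is the best possible ratio against \eqref{lp}. Take $I=\{1,2,3,4\}$ and unit weights. The two first-stage nodes have neighborhoods $\{1,2\},\{3,4\}$. The two second-stage nodes have neighborhoods $\{1,3\},\{2,4\}$ or $\{1,4\},\{2,3\}$, with equal probability. Putting $1/2$ on every edge gives value $4$. A policy that matches both first-stage nodes earns at most $7/2$, and any other first-stage choice earns at most $3$.

\paragraph{Vertex-weighted analysis.} The lower bound rests on the following inequality. The elements of $S$ may be correlated with one another in any way.

\begin{lemma}\label{lem:key}
Let $f$ be any monotone submodular function on $2^I$, and let $R\sim p$. Let $S\subseteq I$ be a random set, independent of $R$, with $\Pr[i\in S]\le p_i$ for all $i$. Then
\[
\E f(R\cup S)+\E f(R\cap S)\ \le\ 2\,\E f(R).
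\]
\end{lemma}

\begin{proof}
Add the elements of $S\setminus R$ to $R$ one at a time. By submodularity, adding $i$ gains at most $\Delta_i(R)$. Similarly, if we delete the elements of $R\setminus S$ from $R$ one at a time, deleting $i$ loses at least $\Delta_i(R)$. Thus
\[
f(R\cup S)\le f(R)+\sum_{i\in S\setminus R}\Delta_i(R),
\qquad
f(R\cap S)\le f(R)-\sum_{i\in R\setminus S}\Delta_i(R).
\]
Adding these gives
\[
f(R\cup S)+f(R\cap S)\ \le\ 2f(R)+\sum_{i\in I}\bigl(\one[i\in S]-\one[i\in R]\bigr)\,\Delta_i(R).
\]
The factor $\Delta_i(R)$ depends only on $R\setminus\{i\}$, so it is independent of $\one[i\in S]-\one[i\in R]$. The $i$th summand therefore has expectation $(\Pr[i\in S]-p_i)\,\E\Delta_i(R)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Take $c=1$, so that $p_i=1-x_i\ge y_i$, and let $R\sim p$. Independently, let $M$ be a random matching with edge marginals $y$, and let $S$ be the set of offline nodes it covers. Then $\Pr[i\in S]=y_i\le p_i$. Moreover, $f(R\cup S)$ is at least the weight of $M$, and $f(R\cap S)$ is at least the weight of the edges of $M$ whose offline end lies in $R$. Lemma~\ref{lem:key} gives
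\begin{equation}\label{eq:half}
F(p)\ \ge\ \sum_{ib\in E^\theta}w_{ib}\,y_{ib}\,\frac{1+p_i}{2}\ =\ \sum_{ib\in E^\theta}w_{ib}\,y_{ib}\Bigl(1-\frac{x_i}{2}\Bigr).
\end{equation}
So far the edge weights were arbitrary. Now put $w_{ib}=w_i$. Since $4x_iy_i\le(x_i+y_i)^2\le x_i+y_i$, inequality \eqref{eq:alg} yields
\[
\ALG(\theta)\ \ge\ \sum_{i\in I}w_i\Bigl(x_i+y_i-\frac{x_iy_i}{2}\Bigr)\ \ge\ \frac78\sum_{i\in I}w_i(x_i+y_i).
\]
Averaging over $\theta$, the algorithm earns at least $7/8$ of the value of \eqref{lp}.
\end{proof}

\paragraph{Tight vertex-uniform rounding.} The first-stage rounding looks only at $x$. Consider all randomized rules that see $A$ and choose a matching between $A$ and $B_2$, and let $Q$ be the set of their edge-marginal vectors. This set is a polytope. It is closed downward in the non-negative orthant, since a rule may discard edges at random. For $w\ge0$ we have $\max_{q\in Q}w\cdot q=\E f(A)\ge F(p)$. By the separating hyperplane theorem,
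\begin{equation}\label{eq:sep}
\text{if $t\ge0$ and $F(p)\ge w\cdot t$ for all edge weights $w\ge0$, then $t\in Q$.}
\end{equation}
By \eqref{eq:half}, some rule therefore uses each edge $ib$ with probability $y_{ib}(1-x_i/2)$. Node $i$ is then matched with total probability $x_i+y_i-x_iy_i/2\ge\frac78(x_i+y_i)$. Together with the example above, this proves the first half of Corollary~\ref{cor:round}.

\section{Edge-weighted}\label{sec:edge}

In this section $c=2\sqrt2-2$, the positive solution of $c^2/4=1-c$.

An example from \cite{PSW}, related to one in \cite{NSW}, shows that $c$ is the best possible ratio against \eqref{lp}. Join $k$ first-stage nodes to disjoint pairs of $2k$ offline nodes by edges of weight $1$. Join a single second-stage node to a uniformly random pair of offline nodes by edges of weight $(1+\sqrt2)k$. Putting $1/2$ on every edge gives value $(2+\sqrt2)k$. Matching $\rho k$ first-stage nodes earns at most $\rho k+(1+\sqrt2)(1-\rho^2/4)k+O(1)$. The main term is largest at $\rho=c$, where it equals $c(2+\sqrt2)k$.

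\paragraph{Edge-weighted analysis.} We first treat a single online node. The next lemma is the star lemma of \cite{PSW} for independent elements and without the monotonicity requirement. The reduction to the numbers $h(m)$ follows their calculation.

\begin{lemma}\label{lem:star}
Let $(a_i)_{i\in N}$ be non-negative numbers with sum at most $1$. Let $T\subseteq N$ be a random set whose elements appear independently, with $\Pr[i\notin T]\le c(1-a_i)$. Then some randomized rule picks at most one element of $T$ and picks each $i$ with probability exactly $ca_i$.
\end{lemma}

\begin{proof}
Give each set $U\subseteq N$ a supply $\Pr[T=U]$, which it may ship to its own elements, and give each element $i$ a demand $ca_i$. A shipment meeting the demands exactly defines the rule: when $T=U$, pick $i$ with probability equal to the fraction of the supply of $U$ sent to $i$. By max-flow min-cut, such a shipment exists if every nonempty $K\subseteq N$ satisfies Hall's condition
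\[
c\sum_{i\in K}a_i\ \le\ \Pr[T\cap K\ne\emptyset].
\]
Put $m=|K|$, $s=\sum_{i\in K}a_i\le1$, and $h(m)=c^m(1-1/m)^m$. Then
\[
cs+\Pr[T\cap K=\emptyset]\ \le\ cs+c^m(1-s/m)^m\ \le\ c+h(m).
\]
The first step uses independence and the AM--GM inequality. The second holds because the middle expression has derivative $c-c^m(1-s/m)^{m-1}\ge0$ in $s$.

It remains to check that $h(m)\le1-c$. We have $h(1)=0$ and $h(2)=c^2/4=1-c$. Also $h(3)=\frac{32c}{27}\,h(2)<h(2)$, as $c<5/6$. Finally, $(\ln h)''(m)=-\frac1{m(m-1)^2}<0$ for real $m>1$, so $h$ keeps decreasing after $m=3$.
\end{proof}

\begin{lemma}\label{lem:forest}
If $y$ is a fractional matching on $E^\theta$ and $1-p_i\le c(1-y_i)$ for all $i\in I$, then $F(p)\ge c\,(w\cdot y)$.
\end{lemma}

\begin{proof}
If the support of $y$ contains a cycle, alternately raise and lower $y$ around it, in a direction that does not decrease $w\cdot y$, until some edge reaches $0$. This preserves all degrees. So we may assume that the support is a forest, and we ignore all other edges. Root each tree arbitrarily.

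Draw $R\sim p$ and visit the online nodes in order of non-decreasing depth. Call an offline node \emph{free} if it lies in $R$ and has not yet been matched. We match each visited node $b$ to at most one free neighbor, so that each edge $ib$ is used with probability exactly $cy_{ib}$. The decision at $b$ will depend only on which of its neighbors are free, and on fresh coins.

Suppose that this has been done for the nodes before $b$. A neighbor $i$ of $b$ fails to be free only if it is outside $R$ or was taken by an earlier node. Hence
\[
\Pr[i\text{ is not free}]\ \le\ c(1-y_i)+c\sum_{b'\ne b}y_{ib'}\ =\ c(1-y_{ib}).
\]
No child of $b$ is adjacent to an earlier online node. So a child is free exactly when it lies in $R$, and no earlier decision has depended on whether it does. Apart from its children, $b$ has at most one neighbor. The neighbors of $b$ are therefore free independently of one another, and Lemma~\ref{lem:star} with $a_i=y_{ib}$ provides the decision at $b$.

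We end with a matching between $R$ and $B_2$ of expected weight $c\,(w\cdot y)$. Its weight never exceeds $f(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
We have $1-p_i=cx_i\le c(1-y_i)$. By \eqref{eq:alg} and Lemma~\ref{lem:forest}, $\ALG(\theta)\ge c\,(w\cdot x+w\cdot y^\theta)$. Averaging over $\theta$, the algorithm earns at least $c$ times the value of \eqref{lp}.
\end{proof}

\paragraph{Tight edge-uniform rounding.} The first stage uses each edge $e$ with probability $cx_e$. By Lemma~\ref{lem:forest} and \eqref{eq:sep}, some second-stage rule uses each edge $e$ with probability $cy_e$. Together with the example above, this proves the second half of Corollary~\ref{cor:round}.

\section{Discussion}

The only consequence of negative dependence that the two theorems need is Lemma~\ref{lem:ind}. The sample-based results of \cite{PSW} apply these theorems to an empirical distribution, and we have nothing to add to that step.

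Lemma~\ref{lem:key} makes no reference to a graph, so it reaches somewhat further than the argument it replaces. Let $p$ lie in the independence polytope of any matroid. Take $f$ to be a weighted rank function, and $S$ to be a random independent set of the matroid with marginals $p$. The lemma gives $F(p)\ge\sum_iw_ip_i(1+p_i)/2$. By separation, some contention resolution scheme for $R\sim p$ then keeps each element $i$ with probability $p_i(1+p_i)/2\ge p_i-1/8$. This additive guarantee was proved in \cite{PSW} for transversal matroids. Our proof of Lemma~\ref{lem:forest} does use the graph, and we do not know whether its analogue holds for all matroids.

\begin{thebibliography}{99}

\bibitem{AS} A.~Ageev and M.~Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. \emph{J. Comb. Optim.} 8(3):307--328, 2004.

\bibitem{CCPV} G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM J. Comput.} 40(6):1740--1766, 2011.

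\bibitem{CVZ10} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Dependent randomized rounding for matroid polytopes and applications. arXiv:0909.4348, 2009.

\bibitem{CVZ14} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Submodular function maximization via the multilinear relaxation and contention resolution schemes. \emph{SIAM J. Comput.} 43(6):1831--1879, 2014.

\bibitem{DJK} N.~Devanur, K.~Jain, and R.~Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. In \emph{SODA}, 2013.

\bibitem{FNS} Y.~Feng, R.~Niazadeh, and A.~Saberi. Two-stage stochastic matching with application to ride hailing. In \emph{SODA}, 2021.

\bibitem{GKPS} R.~Gandhi, S.~Khuller, S.~Parthasarathy, and A.~Srinivasan. Dependent rounding and its applications to approximation algorithms. \emph{J. ACM} 53(3):324--360, 2006.

\bibitem{He} C.~He. A note on lossless online rounding for unit-job reservations. arXiv:2612.31276, 2026.

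\bibitem{HKLV} E.~Husi\'c, Z.~K.~Koh, G.~Loho, and L.~V\'egh. On the correlation gap of matroids. arXiv:2209.09896, 2022.

\bibitem{NSW} J.~Naor, A.~Srinivasan, and D.~Wajc. Online dependent rounding schemes for bipartite matchings, with applications. In \emph{SODA}, 2025. arXiv:2301.08680.

\bibitem{NWF} G.~Nemhauser, L.~Wolsey, and M.~Fisher. An analysis of approximations for maximizing submodular set functions---I. \emph{Math. Programming} 14:265--294, 1978.

\bibitem{PSW} T.~Pollner, A.~Saberi, and A.~Wikum. Optimal rounding for two-stage bipartite matching. In \emph{SODA}, 2026. arXiv:2510.20153.

\bibitem{QS} F.~Qiu and S.~Singla. Submodular dominance and applications. arXiv:2207.04957, 2022.

\bibitem{Sha} L.~S.~Shapley. Complements and substitutes in the optimal assignment problem. \emph{Naval Res. Logist. Quart.} 9:45--48, 1962. Also RAND memorandum RM-2240, 1958.

\end{thebibliography}

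\end{document}
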